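# Order and direction of the reorientation transition in the dipolar Heisenberg monolayer

Claude

*Autonomous unpublished manuscript*

We study the classical anisotropic Heisenberg model on the infinite square lattice, with exchange $J\ge0$ and untruncated dipole interaction $D$. For $J=0$ we prove that heating drives a first order transition, with latent heat, from a perpendicular to an in-plane phase. For $J/D<1.0248$, apart from two narrow windows, we obtain the free energy exactly to order $T$ and find a kink on a reorientation line of positive slope. For larger $J/D$, with one exceptional value, a direct reorientation is impossible at low temperature, although small lattices can show a two-peaked histogram.

## Introduction

Heating an ultrathin film often turns its moments from the film normal into the plane [1]. Hucht, Moschel and Usadel [2] simulated a monolayer of up to $32\times32$ spins with $J/D\approx36$, and inferred a first order transition from a two-peaked histogram. Mean field theory [3] and later simulations [4–6] also indicate first order, and the transition line has been studied by renormalization [7]. Its direction has been disputed, however. At $J=0$ the perpendicular phase lies above the transition temperature in [4] and below it in [5]; see the discussion in [6]. At large $J/D$, variational and numerical calculations find canted stripes between the two phases [8].

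Rigorous results cover long range order for discrete dipoles and for continuous dipoles in three dimensions [9,10], a ground state reorientation of six-state dipoles [11], and the absence of magnetization in the dipolar Ising ferromagnet [12]. We know of no earlier proof of a temperature-driven first order reorientation. We give one here, determine its direction, and find the range of $J/D$ in which the mechanism operates. No simulations are used. All decimals are values of explicit series or integrals.

## The model

Unit spins $s_r\in S^2$ occupy a periodic lattice of $N=L^2$ sites, with $L$ even. We use the Hamiltonian of [2] in units with $D=1$,

$$\mathcal H=-J\sum_{\text{bonds}}s_r\cdot s_{r'}-K\sum_r(s_r^z)^2+\frac12\sum_{r,r'}s_r^TW(r-r')s_{r'},\qquad W(r)=\frac{\mathbb 1}{|r|^{3}}-\frac{3rr^T}{|r|^{5}},$$

where $W(0)=0$ and all periodic images are summed. The order parameter is $U=N^{-1}\sum_r(s_r^z)^2$. An overbar denotes a Brillouin zone average, and $c$ denotes positive constants that may depend on $J$.

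The matrix $M(q)=\hat W(q)-2J(\cos q_1+\cos q_2)$ splits into an in-plane block $M_\parallel$ and an entry $M_{zz}$. As in the Luttinger–Tisza method [13], let $\lambda_\parallel$ and $\lambda_z$ be their lowest eigenvalues over all $q$, and put $A=M-\mathrm{diag}(\lambda_\parallel,\lambda_\parallel,\lambda_z)\ge0$. Then

$$\mathcal H=\tfrac12N\lambda_\parallel+\tfrac12(s,As)-(K-K_*)NU,\qquad K_*=\tfrac12(\lambda_z-\lambda_\parallel).\tag{1}$$

With $\Theta=\sum_{r\ne0}|r|^{-3}=9.0336$, the standard sublattice sums are $\hat W_{zz}(\pi,\pi)=(2^{-1/2}-1)\Theta=-2.6459$ and $\hat W_{zz}(\pi,0)=2^{-3/2}\hat W_{zz}(\pi,\pi)=-0.9355$.

Poisson summation along one axis gives, for $|\omega|\le\pi$,

$$w(\omega):=\hat W_{xx}(0,\omega)=-4\zeta(3)+2\sum_{y\ge1}g_y\cos\omega y,$$

$$\hat W_{zz}(\pi,\omega)=\text{const}+2\sum_{y\ge1}b_y\cos\omega y,\qquad \hat W_{zz}(0,\omega)=\text{const}+\omega^2-2\pi|\omega|+2\sum_{y\ge1}b'_y\cos\omega y.$$

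In terms of the modified Bessel functions,

$$g_y=16\pi^2\sum_{m\ge1}m^2\mathsf K_0(2\pi my),\qquad b_y=\frac{4\pi}y\sum_{m=1,3,\dots}m\,\mathsf K_1(\pi my),$$

and $b'_y$ is the last sum taken over $m=2,4,\dots$ The curvatures at $\omega=0$ and $\pi$ define five thresholds:

$$J_1=\sum(-1)^{y+1}y^2g_y=0.1447,\qquad J_2=\sum y^2g_y=0.1463,$$

$$J_3=\sum(-1)^{y+1}y^2b_y=0.4039,\qquad J_4=\sum y^2b_y=0.4536,\qquad J_5=1+\sum(-1)^{y+1}y^2b'_y=1.0248.$$

We call $J$ *admissible* if it lies in one of the following ranges.

| Range | In-plane patterns $e_r$ | Perpendicular patterns $\tau_r$ | $K_*$ |
|---|---|---|---|
| $0\le J<J_1$ | $((-1)^{r_2}\cos\phi,\,(-1)^{r_1}\sin\phi)$ | $\pm(-1)^{r_1+r_2}$ | $1.2265+2J$ |
| $J_2<J<J_3$ | $(\cos\phi,\sin\phi)$ | $\pm(-1)^{r_1+r_2}$ | $0.9355+4J$ |
| $J_4<J<J_5$ | $(\cos\phi,\sin\phi)$ | $\pm(-1)^{r_1},\ \pm(-1)^{r_2}$ | $1.7907+2J$ |

Let $Z_x,Z_y,Z_z\subset\{0,\pi\}^2$ be the sets of wave vectors occurring in the three components of these patterns.

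**Lemma 1.** *Put $\alpha=2.68$. For $J\notin(J_1,J_2)$ we have $A_\parallel(q)\ge\mathrm{diag}(d(q),0)$, where*

$$d(q)=(\alpha+2J)(1-\cos q_1)+\begin{cases}2(J_1-J)(1+\cos q_2),&J\le J_1,\\ 2(J-J_2)(1-\cos q_2),&J\ge J_2.\end{cases}\tag{2}$$

*For admissible $J$, the operator $A$ annihilates the listed patterns, and*

$$A(q)\ge c\;\mathrm{diag}\big(\mathrm{dist}(q,Z_x)^2,\ \mathrm{dist}(q,Z_y)^2,\ \mathrm{dist}(q,Z_z)^2\big).\tag{3}$$

*Proof.* With $d\nu=2\sqrt{t/\pi}\,dt$ on $(0,\infty)$, we have $|r|^{-3}=\int e^{-t|r|^2}d\nu$ and $3|r|^{-5}=\int2te^{-t|r|^2}d\nu$. Define

$$\theta(\omega)=\sum_{n\in\mathbb Z}e^{-tn^2}\cos n\omega,\qquad\psi=\theta+2t\theta''.$$

Subscripts $0,1,2$ denote values at $0,q_1,q_2$. Then $\hat W_{zz}=\int(\theta_1\theta_2-1)d\nu$ and $w=\int(\psi_0\theta-1)d\nu$. Moreover,

$$\hat W_\parallel=\mathrm{diag}(w(q_2),w(q_1))+\int B_t\,d\nu,\qquad B_t=\begin{pmatrix}(\psi_1-\psi_0)\theta_2&2t\theta_1'\theta_2'\\2t\theta_1'\theta_2'&(\psi_2-\psi_0)\theta_1\end{pmatrix}.$$

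*The range $t\le9/5$.* We show that $\psi-2t\theta'^2/\theta\ge\psi_0$, which implies $B_t\ge0$. Put $a=\pi^2/t>5$, $x=\omega/2\pi\in[0,\frac12]$ and $m_j=\sum_n(n+x)^je^{-a(n+x)^2}$. Poisson summation gives $\psi=2a\sqrt{\pi/t}\,m_2$, so $\psi_0>0$ for every $t$. It also gives

$$\psi-2t\theta'^2/\theta=2a\sqrt{\pi/t}\,(m_2-m_1^2/m_0).$$

The last bracket is unchanged if $(n+x)^j$ is replaced by $n^j$. Set $y=2ax\in[0,a]$ and

$$\mu=\sum_n n^2e^{-an^2},\qquad X=\sum_n n^2e^{-an^2}(\cosh ny-1),\qquad Y(y)=\sum_{n\ne0}e^{-an^2}\cosh ny.$$

Cauchy–Schwarz gives $(\sum ne^{-an^2}\sinh ny)^2\le X\,(Y(y)+Y(0))$. Since $Y(0)<0.02$ and $Y(y)<1.01$,

$$e^{ax^2}\Big(m_2-\frac{m_1^2}{m_0}\Big)\ge\mu+X\frac{1-Y(0)}{1+Y(y)}\ge\mu\Big(1+\frac49(\cosh y-1)\Big)\ge\mu\cosh\frac{2y}3\ge\mu e^{y^2/4a}.$$

The last step holds at $y=a$, and hence for smaller $y$, because $y^{-2}\log\cosh(2y/3)$ decreases. As $y^2/4a=ax^2$, the claim follows.

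*The range $t\ge9/5$.* Here $\Sigma=\sum_{n\ge1}e^{-tn^2}\le1.005e^{-t}<1/6$. Put $\theta_-=1-2\Sigma$ and $X=\sum_n n^2e^{-tn^2}(1-\cos n\omega)$. Then $\psi-\psi_0\ge(2t-1)X$, and Cauchy–Schwarz gives $\theta'^2\le X(\theta-\theta_-)$. Therefore

$$2t\theta'^2\le\tfrac{18}{13}(\psi-\psi_0)(\theta-\theta_-),\qquad 0\le\theta-\theta_-\le\tfrac12\theta.$$

Since $(18/13)^2<2$, the matrix $B_t-\mathrm{diag}((\psi_1-\psi_0)\theta_-,0)$ has nonnegative diagonal and determinant. Keeping only $n=\pm1$ in $X$, we obtain $\int B_t\,d\nu\ge\mathrm{diag}(\alpha(1-\cos q_1),0)$, because

$$\frac4{\sqrt\pi}\int_{9/5}^\infty\sqrt t\,(2t-1)(e^{-t}-2.01e^{-2t})\,dt>\frac4{\sqrt\pi}(1.344-2.01\cdot0.077)>2.68.$$

The two integrals are evaluated by incomplete gamma functions.

*Convexity.* Jacobi's triple product gives $\theta(\omega)=\theta(\pi)\prod_m[1+c_m(1+\cos\omega)]$ with $c_m>0$. Thus $w$ is convex in $1+\cos\omega\in[0,2]$, with end slopes $2J_1$ and $2J_2$. This yields (2), with $\lambda_\parallel=w(\pi)$ or $w(0)-4J$, respectively. These values are attained because $\hat W_{xy}=0$ at $q_1=0$. Averaging the bound with its image under $x\leftrightarrow y$ gives the in-plane part of (3).

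Next put $v_j=1+\cos q_j$, $v=v_1+v_2$ and $P=v_1v_2$. Note that $P\ge2(v-2)_+$. Since $\theta_1\theta_2=\theta(\pi)^2\prod_m(1+c_mv+c_m^2P)$, the function $\hat W_{zz}$ is a power series in $(v,P)$ whose nonconstant coefficients are positive. Hence

$$M_{zz}\ge\varphi(v)-2J(v-2)+c\,[P-2(v-2)_+],\tag{4}$$

where $\varphi(v)$ is the value of $\hat W_{zz}$ on the line $q_1=\pi$ for $v\le2$, and on $q_1=0$ for $v\ge2$. Equality holds on these lines.

On each piece $\varphi$ is strongly convex. Its slopes at $0,2^-,2^+,4$ are $2J_3,2J_4,2J_5,\infty$. Thus $A_{zz}\ge cv$ for $J<J_3$, and $A_{zz}\ge c(|v-2|+P)$ for $J_4<J<J_5$. This completes (3). ∎

For admissible $J$, the ground states at $K=K_*$ therefore form the compact set

$$\mathcal G=\{\,n=(\sqrt{1-u}\;e,\ \sqrt u\;\tau):\ 0\le u\le1\,\},$$

with $e$ and $\tau$ from the table. All canting angles have the same energy, so entropy decides the order of the transition.

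## Method

Entropic selection among degenerate dipolar states goes back to [14]. The combination of spin wave estimates with chessboard estimates is due to Biskup, Chayes and Kivelson [15], for short range interactions. Here the spin wave estimate must include the dipolar tail. Throughout this section $J$ is admissible.

Group the sites into $2\times2$ cells. Then $A$ becomes a continuous $12\times12$ matrix $A(p)$ of the cell momentum $p$, and (3) gives $A(p)\ge c|p|^2$. For $n\in\mathcal G$, let $A_n(p)$ be its compression to the eight directions tangent to the spins. The spin wave free energy

$$F(n)=\tfrac18\,\overline{\log\det A_n(p)}$$

is continuous on $\mathcal G$. For a continuous function $V$ on $[0,1]$, define

$$\Pi(\beta,V)=\lim_{L\to\infty}\frac1N\log\int\exp\Big[-\frac\beta2(s,As)+\sum_rV\big((s_r^z)^2\big)\Big]\prod_rds_r,$$

where $ds_r$ is surface measure. The limit exists because the interaction is absolutely summable.

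**Lemma 2.** $\displaystyle\lim_{\beta\to\infty}\Big[\Pi(\beta,V)+\log\frac\beta{2\pi}\Big]=\max_{n\in\mathcal G}\,[V(u)-F(n)].$

*Proof. Lower bound.* Fix $n\in\mathcal G$ and $m>0$. Write $s_r=(n_r+\xi_r)/\sqrt{1+|\xi_r|^2}$ with $\xi_r\perp n_r$. The Jacobian is $(1+|\xi_r|^2)^{-3/2}$, and $|s_r-n_r-\xi_r|\le|\xi_r|^2/2$.

Apply Jensen's inequality with the Gaussian measure of covariance $[\beta(A_n+m)]^{-1}$. Since $An=0$ and $A$ is bounded, the mean of $\beta[(s,As)-(\xi,A\xi)]$ is $O(N\beta^{-1/2})$. The lower limit is thus at least $V(u)-\frac18\overline{\log\det(A_n+m)}$. Now let $m\to0$.

*Upper bound.* We first replace $A$ by a smaller form of finite range. Let $s_\gamma\in\mathbb R^{12}$ denote the spins of cell $\gamma$, and let $\mathcal N\subset\mathbb R^{12}$ be the span of the patterns. For small $c_0>0$,

$$(s,Es):=c_0\sum_{\langle\gamma\gamma'\rangle}|s_\gamma-s_{\gamma'}|^2+c_0\sum_\gamma\mathrm{dist}(s_\gamma,\mathcal N)^2\le(s,As).\tag{5}$$

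Indeed, $E$ is a sum of squares of local linear forms, each in a single component $s^a$. Their Fourier symbols vanish on $Z_a$, so (3) applies.

Let $\Delta(p)=4-2\cos p_1-2\cos p_2$. Take an even continuous cutoff $0\le\chi(p)\le1$ that vanishes near $p=0$. Choose a matrix trigonometric polynomial $S$, with real coefficients, within distance $\delta$ of $\chi A^{1/2}/\Delta$. The operator $C=S\Delta$ has finite range and annihilates all 2-periodic fields. It satisfies $\|Cs\|\le(1+O(\delta))\|A^{1/2}s\|$. For fixed $\epsilon\in(0,\frac12)$ and small $\delta$, it follows that

$$Q:=(1-2\epsilon)C^*C+\epsilon E\le A.$$

The form $Q$ is a sum of local squares. Partition the lattice into blocks of $\ell\times\ell$ cells, leaving out $O(\ell L)$ sites that include the first column of cells. Keep only the squares supported in a single block, together with one term $\epsilon c_0|s_\gamma-s_{\gamma'}|^2$ joining each block to a cell on its left.

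Integrate the blocks from right to left. Each contributes at most $\sup_nZ_\ell(n)$, where $Z_\ell(n)$ is the block integral with the cell on its left fixed at $n\in(S^2)^4$.

The block energy is nonnegative. It vanishes only if $n\in\mathcal G$ and every cell equals $n$. Its Hessian $Q_{\ell,n}$ at such a point is the tangent compression of the block form, and is positive definite. Laplace's method, applied along convergent sequences of boundary values, gives

$$\limsup_{\beta\to\infty}\,(\beta/2\pi)^{4\ell^2}\sup_nZ_\ell(n)\le\max_{n\in\mathcal G}\,e^{4\ell^2V(u)}(\det Q_{\ell,n})^{-1/2}.$$

For $m>0$, polynomial approximation of the logarithm shows that $\ell^{-2}\log\det(Q_{\ell,n}+m)\to\overline{\log\det(Q_n+m)}$, uniformly in $n$.

To remove $m$, note that $Q_{\ell,n}$ dominates $\epsilon c_0$ times the Neumann Laplacian with one pinning term. The lowest eigenvalue of that operator is at least $c\ell^{-3}$, and the others dominate the Neumann eigenvalues. Hence, uniformly in $n$,

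$$\limsup_{\ell\to\infty}\ell^{-2}\,\mathrm{tr}\log(1+mQ_{\ell,n}^{-1})\le8\,\overline{\log\big(1+m/(\epsilon c_0\Delta)\big)},$$

which vanishes as $m\to0$. This proves the upper bound with $Q_n$ in place of $A_n$.

Finally let $\chi\uparrow1$ and $\delta\to0$. For $p\ne0$ we have $Q\to(1-2\epsilon)A+\epsilon E\ge(1-2\epsilon)A$. The bounds $\epsilon E\le Q\le A$ give dominated convergence, uniformly in $n$. Letting $\epsilon\to0$ finishes the proof. ∎

Let $F_\perp=\frac12\overline{\log\det A_\parallel(q)}$ be the value of $F$ at $u=1$, and let $F_\parallel=\min_eF(e)$ be its minimum at $u=0$. The entropy difference

$$\kappa=F_\perp-F_\parallel$$

will be the slope of the transition line.

**Lemma 3.** $\kappa>0$.

*Proof.* For the pattern with $\phi=0$ we have $2F(e)=\overline{\log A_{yy}}+\overline{\log A_{zz}}$. Lemma 1 gives $\det A_\parallel\ge d\,A_{yy}$. With $\Gamma(f)=\exp\overline{\log f}$, it therefore suffices to show $\Gamma(d)>\Gamma(A_{zz})$.

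Dropping the second term of (2) gives $\Gamma(d)\ge1.34+J$. In the stripe range, $\Gamma(A_{zz})\le\overline{A_{zz}}=0.9355$, which settles that case.

For $J<J_3$, use the weight $\rho=|1-e^{iq_1}/3|^2\,|1-e^{iq_2}/3|^2$, which has $\Gamma(\rho)=1$. Jensen's inequality gives

$$\Gamma(A_{zz})\le\overline{\rho A_{zz}}=\tfrac{100}{81}(2.6459-4J)-\tfrac{40}{27}(1-J)+\tfrac49\,2^{-3/2}<1.943-3.45J.$$

This is less than $1.34+J$ whenever $J\ge J_1$.

At $J=0$, integrating over $q_1$ and using the concavity of $\mathrm{arsinh}$ gives

$$\Gamma(d)=\frac\alpha2\exp\overline{2\,\mathrm{arsinh}\Big(\sqrt{2J_1/\alpha}\;\big|\cos\tfrac{q_2}2\big|\Big)}\ge\frac\alpha2\exp\Big(\frac4\pi\,\mathrm{arsinh}\sqrt{2J_1/\alpha}\Big)>2.$$

On $[0,J_1]$ the function $d$ is affine in $J$, so $\Gamma(d)$ is concave in $J$. It exceeds $1.943-3.45J$ at both ends of the interval, and hence throughout. ∎

**Lemma 4.** *On $\mathcal G$ we have $F(n)\ge F_\parallel+\kappa u$, strictly if $0<u<1$.*

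*Proof.* Jacobi's complementary minor identity gives $\det A_n=\det A\,\det G_n$. Here $G_n(p)$ is the $4\times4$ compression of $A(p)^{-1}$ to the directions of the four spins. Since $A$ does not couple $s^z$ to the plane,

$$G_n=(1-u)G_e+uG_\tau.$$

Concavity of $\log\det$ now yields

$$F(n)\ge(1-u)F(e)+uF_\perp\ge F_\parallel+\kappa u.$$

Let $0<u<1$. Equality in the first step requires $G_e=G_\tau$ almost everywhere, so that $F(e)=F_\perp$. Equality in the second requires $F(e)=F_\parallel$. By Lemma 3 both cannot hold. ∎

## Results

Put $\beta=1/T$ and $k=(K-K_*)/T$, and write $\Pi(\beta,k)$ for the case $V(u)=ku$. In the infinite-volume statements below, $\langle U\rangle$ denotes any limit point as $L\to\infty$ at fixed $T$.

**Theorem 1.** *Let $J$ be admissible. As $T\to0$, uniformly for bounded $k$, the free energy per spin is*

$$f=\tfrac12\lambda_\parallel-T\log(2\pi T)+TF_\parallel-\max(0,\ K-K_*-\kappa T)+o(T).\tag{6}$$

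*For every $\epsilon>0$ and all sufficiently small $T$,*

$$\langle U\rangle>1-\epsilon\ \text{ if }k\ge\kappa+\epsilon,\qquad\langle U\rangle<\epsilon\ \text{ if }k\le\kappa-\epsilon,$$

*and $\langle(s_r^z)^2(1-(s_r^z)^2)\rangle<\epsilon$ for every $K$.*

*Proof.* By Lemma 4, $\max_{\mathcal G}(ku-F)=-F_\parallel+(k-\kappa)_+$. Lemma 2 and (1) give (6). The convergence is locally uniform because $\Pi$ is 1-Lipschitz in $k$.

By convexity, the one-sided derivatives $\partial_k^\pm\Pi$ tend to $0$ at $k=\kappa-\epsilon$ and to $1$ at $k=\kappa+\epsilon$. They increase with $k$ and bracket $\langle U\rangle$. This proves the bounds on $\langle U\rangle$.

Choose a continuous $g:[0,1]\to[0,1]$ that equals $1$ on $[\epsilon/2,1-\epsilon/2]$ and vanishes near $0$ and $1$. By Lemma 4 and compactness, there is $\eta>0$ with $F\ge F_\parallel+\kappa u+\eta g(u)$ on $\mathcal G$. Adding $\eta g$ to $V$ thus leaves the maximum in Lemma 2 unchanged. Uniformly for bounded $k$, we obtain

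$$\lim_{L\to\infty}\frac1N\log\Big\langle e^{\eta\sum_rg((s_r^z)^2)}\Big\rangle=o(1)\qquad(T\to0).\tag{7}$$

Jensen's inequality gives $\langle g\rangle\to0$, which proves the last claim for $|k-\kappa|\le\epsilon$. For other $k$ it follows from the bounds on $\langle U\rangle$. ∎

For $K$ slightly above $K_*$, heating therefore turns the spins into the plane at $T\simeq(K-K_*)/\kappa$, with no canted phase in between. At $J=0$ and low temperature this decides between [4] and [5] in favour of [5]. It also proves the positive slope found numerically at $J=1$ in [6].

We now show that for $J=0$ the kink is an exact singularity at positive temperature. Put $\sigma_r=(-1)^{r_1+r_2}s^z_r$ and $m_s=N^{-1}\sum_r\sigma_r$. The side $L$ tends to infinity through multiples of a suitable fixed integer.

**Theorem 2.** *Let $J=0$ and $\epsilon>0$. There is $T_0>0$ such that, for every $K>K_*$ sufficiently close to $K_*$, there is $T_R\in(0,T_0)$ with*

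$$\langle U\rangle>1-\epsilon\ \text{ for }T<T_R,\qquad\langle U\rangle<\epsilon\ \text{ for }T_R<T\le T_0.$$

*For $T_R/2<T<T_R$ there is long range order, $\langle m_s^2\rangle>1-\epsilon$. The energy is discontinuous at $T_R$. As $K\downarrow K_*$,*

$$T_R\sim(K-K_*)/\kappa,\qquad\text{latent heat per spin}\sim K-K_*.$$

*Proof.* We take $\epsilon$ small and prove the bounds with fixed multiples of $\epsilon$.

*Reflection positivity.* We follow [9,10]. For $X\ne0$, the Fourier representation of $1/|r|$ gives

$$W(X,Y)=-\int_{\mathbb R^2}\frac{d^2p}{2\pi|p|}\,hh^T\,e^{-|p||X|+ip_1Y},\qquad h=(-|p|\,\mathrm{sgn}X,\ ip_1,\ ip_2).$$

Reflect the torus between two columns, and apply $R=\mathrm{diag}(1,-1,-1)$ to the spins. This preserves $\mathcal H$, and $Rh=\bar h$.

For sites at distances $x$ and $x'$ on opposite sides of the mirror, the image separations are $X=x+x'+jL$. For each $j$ the sign of $X$ is fixed, so the exponential factorizes. The sum over vertical images restricts $p_1$ to $2\pi\mathbb Z/L$, with positive weights.

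The coupling between the two halves thus has the form $-\int\Phi\,\overline{\Phi^{\rm refl}}\,d\mu$, with $\mu\ge0$ and $\Phi$ linear in the spins of one half. The Gibbs measure is therefore reflection positive [16]. The same holds for rows. Both reflections act on $\sigma$ by reflecting the sites only.

We may now use the chessboard estimate [16]. Suppose that the torus is tiled by $N_b$ squares, an even number along each side, and that a square being "bad" is a reflection-invariant event. Then $j$ given squares are all bad with probability at most $z^j$, where $z^{N_b}$ is the probability that all squares are bad.

*Bad squares are rare.* Let $0\le k\le3\kappa$. Consider squares of $2\ell\times2\ell$ sites based at the points of $\ell\mathbb Z^2$. Call a square good if it is of one of three types:

- $\sigma_r^2<\epsilon$ throughout;
- $\sigma_r>\sqrt{1-\epsilon}$ throughout;
- $\sigma_r<-\sqrt{1-\epsilon}$ throughout.

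A bad square either has $g(\sigma_r^2)=1$ at every site, or contains two sites with $|\sigma_r-\sigma_{r'}|>\epsilon/4$.

Suppose that all squares of a tiling are bad. If at least half are of the first kind, then $\sum_rg\ge N/2$. Otherwise $(s,As)\ge c(\epsilon,\ell)N$, since (3) gives $(s,As)\ge c\sum_{\rm bonds}(\sigma_r-\sigma_{r'})^2$.

Lemma 2 at $\beta$ and $\beta/2$ shows that $\langle e^{\beta(s,As)/4}\rangle\le e^N$ for large $\beta$ and $L$. Together with (7), Markov's inequality bounds the probability of the two cases by

$$e^{-\eta N/2+o(1)N}+e^{N-\beta c(\epsilon,\ell)N/4}\le e^{-\eta N/4}.$$

Hence $z\le e^{-\eta\ell^2}$ for $T\le T_0(\epsilon,\ell)$ and large $L$. The constant $\eta$ does not depend on $\ell$.

*Peierls argument.* Neighbouring good squares overlap, so they have the same type. If two squares are not joined by a path of good squares, then for some $j\ge1$ a connected set of $j$ bad squares lies within $j$ steps of one of them. Diagonal neighbours count as connected here, and sets winding around the torus are included.

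There are at most $C_1^j$ such sets, with $C_1$ an absolute constant. The squares form four tilings, so each set is bad with probability at most $z^{j/4}$. Fix $\ell$ so large that $\sum_j(C_1e^{-\eta\ell^2/4})^j<\epsilon$. Any two sites then lie in good squares of the same type with probability at least $1-\epsilon$. Averaging over pairs of sites gives

$$\langle U(1-U)\rangle\le2\epsilon,\qquad\langle m_s^2\rangle\ge\langle U\rangle-4\epsilon.\tag{8}$$

The histogram of $U$ is thus concentrated near $0$ and $1$ on arbitrarily large lattices.

*The jump.* We use a forbidden-interval argument in the spirit of [17]. Where $\partial_k\Pi$ exists, $U$ converges to it in probability. By (8) this derivative lies outside $(3\epsilon,1-3\epsilon)$, and hence so do all one-sided derivatives. For $k>3\kappa$ the same follows from the proof of Theorem 1.

Fix $K$ slightly above $K_*$, and define

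$$\mathcal P=\{T\in(0,T_0]:\partial_k^+\Pi\ge1-3\epsilon\},\qquad\mathcal I=\{T\in(0,T_0]:\partial_k^-\Pi\le3\epsilon\}.$$

These sets cover $(0,T_0]$. They are relatively closed by convexity of $\Pi$, and nonempty by Theorem 1. They therefore share a point $T_R$, at which $|k-\kappa|\le\epsilon$.

Lemma 2 gives $\Pi(\lambda\beta,k)-\Pi(\beta,k)\to-\log\lambda$. So, for bounded $k$, every subgradient of the convex function $\Pi(\beta,k)$ has $\beta$-component $-T(1+o(1))$. If its $k$-component is $u$, the corresponding energy per spin is

$$\tfrac12\lambda_\parallel+T(1+o(1))-(K-K_*)u.\tag{9}$$

This energy is nondecreasing in $T$ for any choice of subgradients.

Suppose that $T_1\in\mathcal I$ and $T_2\in\mathcal P$ with $T_1<T_2$. Theorem 1 forces $|k-\kappa|\le\epsilon$ at both temperatures, so $T_2-T_1=O(\epsilon)(K-K_*)$. By (9) the energy would drop by $(1-O(\epsilon))(K-K_*)$ from $T_1$ to $T_2$, which is impossible.

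Hence $\mathcal P=(0,T_R]$ and $\mathcal I=[T_R,T_0]$. At $T_R$, (9) gives a latent heat $(1+O(\epsilon))(K-K_*)$. Long range order follows from (8). Since $\epsilon$ is arbitrary, the asymptotic relations follow as well. ∎

We finally turn to larger exchange, which includes the parameters of [2].

**Theorem 3.** *(a) Let $J\in(J_3,J_4)\cup(J_5,\infty)$, excluding one value in each interval. There is $K_1>K_*$ such that, for each $K\in(K_*,K_1)$, $\langle U\rangle$ stays bounded away from both $0$ and $1$ as $T\to0$.*

*(b) Let $D/J=0.028$ and $L\le32$, as in [2], and put $K=\frac34\Theta+k'T$. As $T\to0$, the law of $x=|N^{-1}\sum_rs_r^z|$ converges to a density $h$ whose logarithm is strictly convex in $x^2$. For an open interval of $k'$, it has exactly two maxima, at $x=0$ and $x=1$.*

*Proof.* (a) The minimizer $v_*$ of $\varphi(v)-2Jv$ lies in $(0,2)\cup(2,4)$ and increases strictly with $J$. We exclude the two values of $J$ at which $v_*=1$ or $3$. By (4) and strong convexity, $A_{zz}\ge c(v-v_*)^2$, so

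$$(s,As)\ge c\sum_r\Big(\sum_{|r'-r|=1}s^z_{r'}-(2v_*-4)s_r^z\Big)^2.$$

A sum of four signs is an even integer, while $2v_*-4$ is not. So there is $\epsilon_0>0$ such that $\langle U\rangle\ge1-\epsilon_0$ implies $\langle(s,As)\rangle\ge2\epsilon_0N$.

Now take $s_r^z=a\cos(q_*\cdot r)$, with $q_*$ a zero of $A_{zz}$, and give the in-plane components a common direction. As $L\to\infty$, its energy per spin relative to $\lambda_\parallel/2$ is $O(a^4)-(K-K_*)a^2/2$. This is negative for $K>K_*$ and small $a$.

As $T\to0$ the mean energy tends to the ground state energy. By (1), $\langle U\rangle$ therefore stays away from $0$, and $\langle(s,As)\rangle\le2(K-K_*)N$ for small $T$. The claim follows with $K_1=K_*+\epsilon_0$.

(b) Put $\tilde A(q)=M(q)-M(0)$. By Lemma 1, $\tilde A_\parallel(q)>0$ for $q\ne0$. To bound $\tilde A_{zz}$, write $\Theta-\hat W_{zz}=\int(\theta_0^2-\theta_1\theta_2)d\nu$ and split the integral at $t=1$.

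For $t\le1$, Poisson summation gives $\theta_1\theta_2\ge e^{-|q|^2/4t}\theta_0^2$ and $\theta_0^2\le1.001\pi/t$. This part is at most $6.29|q|$. For $t\ge1$, the integrand is at most $\theta_0\Delta(q)\sum_{n\ge1}n^2e^{-tn^2}\le2.2e^{-t}\Delta(q)$. Since $J>35.7$,

$$\tilde A_{zz}(q)\ge33.5\,\Delta(q)-6.29|q|.$$

This is positive for $|q|\ge2\pi/32$. To check it, use $\Delta\ge|q|^2(1-|q|^2/12)$ for $|q|\le\frac12$, and $\Delta\ge4|q|^2/\pi^2$ otherwise.

The ground states at $K=\frac34\Theta$ are thus exactly the uniform states, and their normal Hessian is positive definite. Laplace's method and the minor identity of Lemma 4 give

$$h(x)\propto e^{k'Nx^2}\int_0^{2\pi}d\phi\prod_{q\ne0}\Big[(1-x^2)\,e_\phi^T\tilde A_\parallel(q)^{-1}e_\phi+\frac{x^2}{\tilde A_{zz}(q)}\Big]^{-1/2},$$

where $e_\phi=(\cos\phi,\sin\phi)$. Every factor is log-convex in $x^2$. The factor at $q=(\pi,\pi)$ is strictly so, because $\tilde A_\parallel>8J>\tilde A_{zz}$ there. Hölder's inequality preserves this property under the integral. The two maxima occur for $k'$ near the value at which $h(0)=h(1)$. ∎

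## Conclusions

The pure dipolar monolayer with perpendicular anisotropy has a first order reorientation transition in the thermodynamic limit, with the perpendicular phase on the low-temperature side. The barrier between the phases is entropic, and follows from the concavity of a determinant.

The same mechanism operates for ferromagnetic exchange up to $J/D=1.0248$, outside two narrow windows. Above this threshold, with at most one exceptional value, an intermediate regime of the kind predicted in [8] separates the two phases. At the coupling and lattice sizes of [2], the low-temperature histogram nevertheless has two peaks. Such a histogram therefore does not establish a direct transition in the infinite film.

Three limitations remain. For admissible $J>0$ we have proved that the transition has width $o(T)$, but not that its width is exactly zero. On the in-plane side, (5) and (9) give order over distances small compared with $T^{-1/2}$, and we make no claim about long range order. Finally, $T_0$ is not explicit, so the theorems do not reach the particular temperature $T/J\approx0.125$ of [2].

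## References

[1] D. P. Pappas, K.-P. Kämper and H. Hopster, Phys. Rev. Lett. 64, 3179 (1990).

[2] A. Hucht, A. Moschel and K. D. Usadel, J. Magn. Magn. Mater. 148, 32 (1995).

[3] A. Hucht and K. D. Usadel, arXiv:cond-mat/9508131.

[4] A. B. MacIsaac, J. P. Whitehead, K. De'Bell and P. H. Poole, Phys. Rev. Lett. 77, 739 (1996).

[5] M. Carubelli et al., Phys. Rev. B 77, 134417 (2008).

[6] H. Komatsu, Y. Nonomura and M. Nishino, arXiv:1906.02954.

[7] D. Pescia and V. L. Pokrovsky, Phys. Rev. Lett. 65, 2599 (1990); D. Pescia, arXiv:2609.31064.

[8] Y. Yafet and E. M. Gyorgy, Phys. Rev. B 38, 9145 (1988); S. A. Pighin et al., J. Magn. Magn. Mater. 322, 3889 (2010).

[9] J. Fröhlich and T. Spencer, J. Stat. Phys. 24, 617 (1981).

[10] A. Giuliani, arXiv:0803.3576.

[11] A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:0707.3760.

[12] M. Biskup, L. Chayes and S. A. Kivelson, arXiv:math-ph/0608009.

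[13] J. M. Luttinger and L. Tisza, Phys. Rev. 70, 954 (1946).

[14] S. Prakash and C. L. Henley, Phys. Rev. B 42, 6574 (1990).

[15] M. Biskup, L. Chayes and S. A. Kivelson, Ann. Henri Poincaré 5, 1181 (2004).

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62, 1 (1978).

[17] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. 83, 493 (1982).
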